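\documentclass[12pt]{amsart}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}

\begin{document}

\title[Cayley cubics and abelian fourfolds]
{Cayley cubics and the moduli of abelian fourfolds with a theta characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of principally polarized abelian fourfolds with a theta
characteristic has two components. We prove that the even component is
unirational and that the odd one is rational. One still obtains unirational
varieties on marking any two theta characteristics or points of order two.
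The proofs use the 495 hyperplane sections of a general cubic threefold which
are four nodal Cayley cubics. These also show that the moduli space of cubic
threefolds with an odd point of order two is rational.
\end{abstract}

\maketitle

The moduli space $\cA_4$ of principally polarized abelian fourfolds is
unirational by a theorem of Clemens \cite{Cl}, whereas its cover $\cA_4(2)$,
on which all points of order two are marked, is of general type (cf.\ \cite{H}).
Since $\cA_3(2)$ is rational \cite{DO}, four is the first dimension in which
there is a problem about the unirationality of the intermediate covers.
The two covers of lowest degree are the moduli spaces $\cA_4^+$ and $\cA_4^-$
of abelian fourfolds with an even, respectively an odd, theta characteristic.
The first one is the quotient of the Siegel upper half space by Igusa's
theta group $\Gamma_4(1,2)$. Takagi and Zucconi \cite{TZ} proved the rationality
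of the moduli space of even spin curves of genus four, but we know of no
published result which decides whether $\cA_4^+$ or $\cA_4^-$ is unirational.

In this paper we prove that $\cA_4^+$ is unirational and that $\cA_4^-$ is
rational. More generally, we find a unirational moduli space whenever
two objects are marked, each being a theta characteristic or a point
of order two. The same is true for three points of order two which are not
mutually perpendicular (Theorem \ref{main}).

Donagi \cite{Don} showed that $\cA_4$ is birational to the moduli space of
cubic threefolds with an even point of order two in the intermediate Jacobian.
We work instead with the odd points, which are those on the theta divisor.
It is known that points of this divisor correspond to linear systems of twisted
cubics on hyperplane sections \cite{AKP}, \cite{BB}. The odd points turn out to give
the sections with four nodes; for cubic fourfolds, such
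sections occur in a similar way in the fixed locus of an involution \cite{FMOS}.
A four nodal cubic surface is the determinant of an essentially unique
symmetric matrix. By comparing these matrices on the intersections of two,
three or four hyperplanes we obtain normal forms for a general cubic threefold,
and these parametrize the moduli spaces.

In the last section we use Donagi's map to pass from cubic threefolds to
abelian fourfolds. All varieties are defined over $\CC$.

\section{Symmetric determinants and the Cayley cubic}

\subsection{Representations of cubic forms}\label{reps}
Let $\cS$ be the six dimensional space of symmetric $3\times 3$ matrices, on which
$g\in SL(3)$ acts by $A\mapsto gAg^t$. A representation of a non-zero cubic
form $F$ on a vector space $W$ is a linear map $M:W\rightarrow\cS$ with
$\det M=F$. Its orbit under $SL(3)$ is called its class. If $M$ and $gMg^t$, with
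$g\in GL(3)$, represent the same form, then $g$ or $-g$ lies in $SL(3)$, so
they are in the same class. It follows that the set of classes depends only
on the hypersurface $F=0$.

For triples $y$ and $a$ we write
$$
D(y)=\left(\begin{array}{ccc}y_1&0&0\\0&y_2&0\\0&0&y_3\end{array}\right),\qquad
T(a)=\left(\begin{array}{ccc}0&a_3&a_2\\a_3&0&a_1\\a_2&a_1&0\end{array}\right),
$$
so that
\begin{equation}\label{det}
\det(D(y)+T(a))=y_1y_2y_3-\sum_{\alpha=1}^3 a_\alpha^2y_\alpha+2a_1a_2a_3.
\end{equation}
A pencil of conics with three distinct singular members can be diagonalized.
Hence a binary cubic $y_1y_2y_3$ with distinct roots has only one class of
representations, that of $D(y)$. An element of $SL(3)$ which fixes this pencil
is diagonal, because its transpose preserves the kernels of the singular
members. Its diagonal entries are $\pm1$ and it acts on $T(a)$ by changing
an even number of signs of the $a_\alpha$.

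\subsection{Plane cubics}\label{plane}
A smooth plane cubic $E:\,f=0$ has three classes of representations. By taking
cokernels, they correspond to the three points of order two of ${\rm Pic}(E)$
(cf.\ \cite{Dol}, Section 4.1).

Let $L:\,x=0$ be a line which meets $E$ in three distinct points. On $L$ we
can write $f=y_1y_2y_3$ with $y_1+y_2+y_3=0$. The products $y_\alpha y_\beta$,
$\alpha<\beta$, are a basis of the quadratic forms on $L$, so the $y_\alpha$ extend
uniquely to linear forms on the plane such that $f\equiv y_1y_2y_3$ modulo $x^2$.
Then
$$
y_1+y_2+y_3=sx
$$
for some $s\in\CC$ and, up to a scalar, this is the only linear relation between
these four forms. We now compare the representations of $f$.

\subsection{Lemma}\label{two}
\begin{enumerate}
\item A representation of $f$ which restricts to $D(y)$ on $L$ is equal to
$D(y)+xT(a)$ for some $a\in\CC^3$. Every class contains such a representation,
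and the class determines $a$ up to an even number of sign changes.
\item The stabilizer in $SL(3)$ of a representation of $f$ is trivial.
\item If $D(y)+xT(a)$ represents $f$, then so does $D(y)+xT(b)$ iff there is a
$\lambda\in\CC$ with
\begin{equation}\label{ab}
a_\alpha^2-b_\alpha^2=\lambda\quad(\alpha=1,2,3),\qquad
\lambda s=2(a_1a_2a_3-b_1b_2b_3).
\end{equation}
The two representations are in the same class iff $\lambda=0$.
\end{enumerate}

\ts
In (1) the off-diagonal entries are multiples of $x$. The product of the diagonal
entries is then congruent to $f$ modulo $x^2$, so these are the $y_\alpha$. The
rest of (1) follows from \ref{reps}. If a change of two signs fixes $a$, then two
of the $a_\alpha$ vanish and $f$ is reducible, which proves (2).

By (\ref{det}), the two determinants in (3) are equal iff
$$
\sum(a_\alpha^2-b_\alpha^2)y_\alpha-2(a_1a_2a_3-b_1b_2b_3)x
$$
is a multiple of the relation $y_1+y_2+y_3-sx$. This gives (\ref{ab}).
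Finally, $\lambda=0$ means that $b_\alpha=\pm a_\alpha$ and $b_1b_2b_3=a_1a_2a_3$,
that is, that $b$ is obtained from $a$ by an even number of sign changes.
\qed

\subsection{Pairs of representations}\label{Z}
Let $Z$ be the variety of $(a,b,s)\in\CC^7$ which satisfy (\ref{ab}) with
$\lambda\neq0$, and let $Z_0$ be the linear space of all $(a,a,s)$.
The functions $a_\alpha+b_\alpha$ and $\lambda$ identify $Z$ with $(\CC^*)^4$,
so $Z$ is irreducible. A general $(a,s)\in\CC^4$ defines a smooth cubic, which has
two further classes of representations. Therefore the projections
$(a,s)$ and $(b,s)$ from $Z$ to $\CC^4$ are dominant, and of course the same holds
for $Z_0$.

\subsection{The Cayley cubic}\label{cayley}
A Cayley cubic is a surface which is projectively equivalent to
$$
c=z_1z_2z_3+z_1z_2z_4+z_1z_3z_4+z_2z_3z_4=0.
$$
Its singular points are four nodes, the coordinate points. Its group of projective
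automorphisms is the symmetric group $S_4$, so the Cayley cubics in $\PP^3$
form an orbit of dimension $15$. For vectors $v_1,\ldots,v_4\in\CC^3$ one has
\begin{equation}\label{cb}
\det\Big(\sum_{i=1}^4 z_iv_iv_i^t\Big)=\sum_{i<j<k}\det(v_i,v_j,v_k)^2z_iz_jz_k,
\end{equation}
and this defines a Cayley cubic iff any three of the $v_i$ are independent.
A general four dimensional subspace of $\cS$ is spanned by four such matrices
$v_iv_i^t$, the $v_i$ being the base points of the apolar pencil of conics.
These subspaces form the open orbit of $SL(3)$ on the Grassmannian.

\subsection{Lemma}\label{unique}
Let $S:\,F=0$ be a Cayley cubic. All representations of $F$ are as in (\ref{cb})
and they form a single class. Thus $S$ induces a class on each smooth plane
section $E$. A representation of the restriction of $F$ to the plane of $E$ which
lies in this class extends uniquely to a representation of $F$.

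\ts
Let $M=(m_{ij})$ represent $F$. It is injective since $S$ is not a cone.
Suppose that $M$ has rank two at a node, with kernel spanned by $w$. The derivative
of $\det M$ at this point is a non-zero multiple of the linear form $w^tMw$,
so we may assume that $m_{11}=0$. But then $S$ is singular along
$m_{12}=m_{13}=0$, which contains a line. Hence $M$ has rank one at the nodes and,
taking these as coordinate points, $M=\sum z_iv_iv_i^t$ with any three of the $v_i$
independent.

Let $\sum z_iw_iw_i^t$ be another representation. There is a $g\in GL(3)$ with
$gw_i=c_iv_i$ for certain $c_i\in\CC^*$. From (\ref{cb}) we get
$(c_ic_jc_k)^2=(\det g)^2$ for all $i<j<k$. So the $c_i^2$ are equal, and after
rescaling $g$ they are $1$. Thus there is only one class. The extension exists by
the definition of the induced class and it is unique by Lemma \ref{two}(2).
\qed

\section{Cayley sections of a cubic threefold}

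\subsection{The intermediate Jacobian}\label{ij}
Let $X\subset\PP^4=\PP V$ be a smooth cubic threefold and let $J(X)$ be its
intermediate Jacobian. We recall some results of Clemens and Griffiths \cite{CG}
and Beauville \cite{B1}. The Abel-Jacobi map embeds the Fano surface of lines
in $J(X)$. The differences $l-m$ of lines form a symmetric theta divisor
$\Theta$. The origin is the only singular point of $\Theta$ and has multiplicity
three. The tangent space of $J(X)$ can be identified with $V$ in such a way
that the projectivized tangent plane to the Fano surface at $l$ is the line $l$.

A non-zero $\delta\in\Theta$ thus defines a hyperplane
$$
H_\delta=\PP T_\delta\Theta\qquad(\subset\PP^4).
$$
If $l$ and $m$ are skew lines on $X$, then $H_{l-m}$ is their span.

\subsection{Points of order two}\label{order2}
The group $J(X)_2\cong\FF_2^{10}$ carries the Weil pairing, written $\delta\cdot\delta'$,
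and the quadratic form
$$
q(\delta)={\rm mult}_0\Theta+{\rm mult}_\delta\Theta\ \ {\rm mod}\ 2,\qquad
q(\delta+\delta')=q(\delta)+q(\delta')+\delta\cdot\delta'.
$$
As ${\rm mult}_0\Theta$ is odd, $q$ has Arf invariant $1$. A non-zero $\delta$ is called
odd if it lies on $\Theta$, so if $q(\delta)=0$, and even otherwise. There are $495$
odd points and $528$ even points.

Let $\cU\subset\PP^{34}$ be the space of smooth cubic threefolds. Beauville
\cite{B2} proved that the monodromy group of $J(X)_2$ over $\cU$ is the full
orthogonal group of a quadratic form with the Weil pairing as polar form.
This group fixes no non-zero linear form, so it is $O(q)$.
A subgroup $K\subset O(q)$ therefore defines an irreducible \'etale cover of $\cU$,
and we denote its quotient by $PGL(5)$ by $\cC(K)$. The stabilizers of an even and
of an odd point give the moduli spaces denoted by $\cR\cC^+$ and $\cR\cC^-$.

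By Witt's theorem, an isometry between subspaces of $J(X)_2$ extends to an element
of $O(q)$. We will often use the following consequence. The tuples
$(X,\delta_1,\ldots,\delta_k)$, with linearly independent odd points $\delta_i$ having
given products $\delta_i\cdot\delta_j$, form an irreducible \'etale cover of $\cU$, provided
there are any. So an open condition which holds for one such tuple holds
for all such tuples on a general $X$.

\subsection{Cayley sections}\label{deltaH}
A hyperplane $H$ will be called a Cayley section of $X$ if $X\cap H$ is a Cayley cubic.
In the coordinates of \ref{cayley}, this surface contains the lines
$$
l_{ij}:\quad z_i=z_j=0,\qquad\qquad n:\quad z_1+z_2=z_3+z_4=0.
$$
The planes $z_1+z_2=0$, $z_3+z_4=0$, $z_1=0$ and $z_4=0$ cut out the cycles
$$
2l_{12}+n,\qquad 2l_{34}+n,\qquad l_{12}+l_{13}+l_{14},\qquad l_{14}+l_{24}+l_{34},
$$
which are thus rationally equivalent on $X$. The first two show that
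$$
\delta_H=l_{12}-l_{34}\qquad(\in\Theta-\{0\})
$$
has order two, so it is an odd point. The last two show that it does not depend
on the numbering of the coordinates. Since $l_{12}$ and $l_{34}$ are skew, we have
$H_{\delta_H}=H$.

\subsection{Proposition}\label{495}
The map $(X,H)\mapsto(X,\delta_H)$ is an open embedding of the variety of smooth
cubic threefolds with a Cayley section into the variety of smooth cubic threefolds
with an odd point. A general cubic threefold has exactly $495$ Cayley
sections, the hyperplanes $H_\delta$ with $\delta$ odd.

\ts
Let $x$ be a fifth coordinate. The cubic $c+xQ=0$ is smooth for a general quadratic
form $Q$ by Bertini's theorem, as $Q$ does not vanish in the nodes of $c$. So the first
variety is not empty. It is smooth and irreducible of dimension $4+15+15=34$,
as one sees by choosing $H$, then the surface and then $Q$.
The second variety is also smooth and irreducible of dimension $34$. The map
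is a continuous lift of the projection to $\cU$, hence a morphism, and it is
injective because $H_{\delta_H}=H$. By Zariski's main theorem it is an open
embedding. The complement of the image does not dominate $\cU$, which gives the
last statement.
\qed

\vspace{\baselineskip}
To prove that a quotient is rational we use the no-name lemma (cf.\ \cite{CTS}):
if a linear algebraic group $G$ acts generically freely on $Y$, then a
$G$-linearized vector bundle on $Y$ descends to a vector space over the field
$\CC(Y)^G$. Here is a first application.

\subsection{Theorem}\label{rcminus}
The moduli space $\cR\cC^-$ is birational to $\PP(1^6,2^4,3)/S_4$ and it is rational.

\ts
By Proposition \ref{495}, we have to consider the forms
$$
c(z)+xQ(z)+x^2\ell(z)+\kappa x^3
$$
modulo the substitutions $z\mapsto\sigma z+xv$, $x\mapsto tx$ with $\sigma\in S_4$,
$v\in\CC^4$ and $t\in\CC^*$. Let $R$ be an $S_4$-invariant complement to the span
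of the partial derivatives of $c$ in the space of quadratic forms, so $\dim R=6$.
There is a unique $v$ which moves $Q$ into $R$. What remains is the action of
$S_4\times\CC^*$ on $(Q,\ell,\kappa)\in R\oplus\CC^4\oplus\CC$, with weights $1,2,3$.

The partial derivatives of $c$ do not involve the $z_i^2$. The coefficients of the
$z_i^2$ in $Q$ therefore define an equivariant surjection onto the permutation
representation $\CC^4$. On this space $S_4\times\CC^*$ acts generically freely, with
quotient $\PP(1,2,3,4)$. Hence $\cR\cC^-$ is birational to $\PP(1,2,3,4)\times\CC^7$.
\qed

\section{Two and three Cayley sections}

\subsection{A normal form}\label{normal}
We construct cubic threefolds with three Cayley sections. For each $k\in\{1,2,3\}$,
with $i<j$ the other two indices, we choose one of the varieties $Z$, $Z_0$
from \ref{Z} and a point $(a^{ik},a^{jk},s_k)$ on it. Let
$$
V=\{(y,x)\in\CC^3\times\CC^3:\; y_1+y_2+y_3=s_1x_1+s_2x_2+s_3x_3\}.
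$$
On the hyperplane $H_i:\,x_i=0$ we define
$$
M_i=D(y)+T(x_ja^{ij}+x_ka^{ik}),\qquad\{i,j,k\}=\{1,2,3\}.
$$
By (\ref{det}) and (\ref{ab}) we have $\det M_i=\det M_j$ on $H_i\cap H_j$. Comparing
monomials in the coordinates $y_1,y_2,x_1,x_2,x_3$, one finds a cubic form $F_0$ on $V$
which restricts to $\det M_i$ on each $H_i$. The forms with this property are
$$
F=F_0+\kappa x_1x_2x_3\qquad(\kappa\in\CC).
$$

Assume now that the parameters are general. By \ref{Z}, $(a^{ij},s_j)$ and
$(a^{ik},s_k)$ are then two general points of $\CC^4$, so the three plane cubics
in the $H_i\cap H_j$ are smooth. Moreover, $\det M_i=0$ is a Cayley cubic. In fact,
this is an open condition, and it can be satisfied since a representation of a Cayley
cubic takes this shape when it is diagonalized on a general line.
The threefold $X:\,F=0$ is smooth. Indeed, by Bertini's theorem a singular point must
be a node of one of the three Cayley cubics, say of the one in $H_1$. It does not
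lie on a smooth plane section, so $x_2x_3\neq0$ there, and
$\partial F/\partial x_1$ does not vanish in it for general $\kappa$.
The line $L=H_1\cap H_2\cap H_3$ meets $X$ in three distinct points.

Conversely, let $H_i:\,x_i=0$ be three Cayley sections of a threefold $X:\,F=0$.
Assume that the curves $X\cap H_i\cap H_j$ are smooth, that the $H_i$ intersect in a
line $L$ transversal to $X$, and that on at least one of the three curves the two
induced classes are different. Then $X$ is obtained in the way just described.
To see this, factor $F$ on $L$ as in \ref{plane}, extend the $y_\alpha$ such that
$F\equiv y_1y_2y_3$ modulo $(x_1,x_2,x_3)^2$ and choose representations $M_i$
on the $H_i$ which restrict to $D(y)$ on $L$. Lemma \ref{two} gives the required
points of $Z$ for the pairs with different classes. There are at most two other
pairs, and for these we can achieve $a^{ik}=a^{jk}$ by sign changes in the $M_i$.

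\subsection{Proposition}\label{pairs}
Let $H_i:\,x_i=0$ ($i=1,2$) be distinct Cayley sections of a smooth cubic threefold
$X:\,F=0$, with odd points $\delta_i$, and let $E=X\cap H_1\cap H_2$.
\begin{enumerate}
\item If $X$ is general, then $E$ is smooth.
\item If $E$ is smooth, the two Cayley cubics induce the same class on $E$ iff
$\delta_1\cdot\delta_2=0$.
\item In that case, each representation of $F$ on $H_1$ extends uniquely to a
linear map $M:V\rightarrow\cS$ such that
$$
F=\det M+x_1x_2\ell
$$
with a linear form $\ell$. For general $X$, the hyperplane $\ell=0$ is
$H_{\delta_1+\delta_2}$.
\end{enumerate}

\ts
The variety of triples $(X,\delta_1,\delta_2)$ with distinct odd points has two
irreducible components, distinguished by $\delta_1\cdot\delta_2$. By Proposition \ref{495},
the triples which come from two Cayley sections with a smooth $E$ form an open subset.
On this subset the two induced classes are continuously varying points of order two on $E$,
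so their equality is an open and closed condition. Both possibilities
occur in \ref{normal}. Hence the open subset meets both components, which
proves (1), and the classes are equal on one component and different on the other.

Consider the component on which they are equal. A representation on $H_1$, restricted
to $H_1\cap H_2$, extends uniquely to $H_2$ by Lemma \ref{unique}. The two linear
maps glue to a map $M$ on $V$, and $F-\det M$ is divisible by $x_1x_2$. The form
$\det M$ does not depend on the chosen representation, so neither does $\ell$.
Replacing $\ell$ by a general linear form changes neither the two Cayley cubics
nor $M$, and the threefold remains smooth. The restriction of $\det M$ to a general
hyperplane defines a Cayley cubic, since its restriction to $H_1$ does.
On a dense subset of the component we thus find a third Cayley section $\ell=0$.

Its odd point $\delta_3$ is determined by $(X,\delta_1,\delta_2)$, so it is fixed by the
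monodromy group of the component, which is the stabilizer of $\delta_1$ and $\delta_2$ in
$O(q)$. This group contains the reflections $u\mapsto u+(u\cdot v)v$ for all even $v$ in
$\{\delta_1,\delta_2\}^\perp$. These $v$ span $\{\delta_1,\delta_2\}^\perp$, since otherwise $q$
would vanish on an affine hyperplane of this space, on which the pairing has
rank at least six. Hence $\delta_3$ is in the span of $\delta_1$ and $\delta_2$, and so
$\delta_3=\delta_1+\delta_2$. From $q(\delta_3)=0$ we get $\delta_1\cdot\delta_2=0$.
\qed

\subsection{Proposition}\label{triples}
Let $X$ be general and let $\delta_1,\delta_2,\delta_3$ be distinct odd points with
$\delta_1\cdot\delta_2=1$.
\begin{enumerate}
\item The three hyperplanes $H_{\delta_i}$ intersect in a line $L$ which meets $X$
in three distinct points.
\item If $\delta_1\cdot\delta_3=\delta_2\cdot\delta_3=0$, then $L$ is not contained in
$H_{\delta_1+\delta_3}$.
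\end{enumerate}

\ts
The $\delta_i$ are linearly independent, as $\delta_1+\delta_2$ is even. In \ref{normal}
we choose $Z$ for the pairs with $\delta_i\cdot\delta_j=1$ and $Z_0$ for the others.
By Proposition \ref{pairs}, this gives a threefold with three odd points having the
right products. It satisfies (1), which is an open condition, so (1) follows from
\ref{order2}.

The converse in \ref{normal} now shows that a general $(X,\delta_1,\delta_2,\delta_3)$ has a
normal form. The parameters vary in an irreducible variety, hence it suffices to prove (2)
for general parameters. We write
$$
a^{13}=a,\quad a^{23}=b,\qquad a^{12}=a^{32}=d,\qquad a^{21}=a^{31}=e,
$$
where $(a,b,s_3)\in Z$. The matrix $M=D(y)+T(x_1e+x_2d+x_3a)$ restricts to $M_1$
and to $M_3$. So $F=\det M+x_1x_3\ell$, where $\ell$ defines $H_{\delta_1+\delta_3}$.
On $H_2$ we have
$$
x_1x_3\ell=\det(D(y)+T(x_1e+x_3b))-\det(D(y)+T(x_1e+x_3a)).
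$$
We expand this using (\ref{det}). The term $\lambda x_3^2(y_1+y_2+y_3)$ is a cubic
form in $x_1,x_3$, so on $L$ we find
$$
\ell=2\sum e_\alpha(a_\alpha-b_\alpha)y_\alpha.
$$
As $\lambda\neq0$, the $a_\alpha-b_\alpha$ are non-zero. Thus $\ell$ does not vanish
on $L$ for general $e$.
\qed

\subsection{Theorem}\label{ratpairs}
The moduli space of cubic threefolds with an unordered pair of odd points
$\{\delta_1,\delta_2\}$ such that $\delta_1\cdot\delta_2=1$ is rational.

\ts
Let $\Sigma$ be the variety of surfaces $S'\cup S''\subset\PP^4$, where $S'$ and $S''$
are Cayley cubics in distinct hyperplanes which have a smooth plane section $E$ in
common and induce different classes on it. The cubic forms vanishing on such a surface
form a space of dimension six, and the general one defines a smooth threefold as in
\ref{normal}. By Propositions \ref{495} and \ref{pairs}, the moduli space is birational to
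the quotient by $G=PGL(5)$ of the resulting $\PP^5$-bundle over $\Sigma$. In particular,
$\Sigma$ is irreducible.

The action of $G$ on $\Sigma$ is generically free. In fact, the automorphisms of a general
$E$ fix its three classes, so the two components cannot be interchanged. A Cayley cubic
with a general plane has no non-trivial automorphisms, and an element of $G$ which is
the identity on two hyperplanes is trivial.

Let $\Sigma'\rightarrow\Sigma$ be the $\PP^2$-bundle of lines $L$ in the plane of $E$.
Both projective bundles come from $SL(5)$-linearized vector bundles, of rank six and
three. These ranks are prime to five, so after tensoring with a power of the
determinant the bundles are $G$-linearized. By the no-name lemma, our moduli space
is birational to $\Sigma/G\times\CC^5$ and hence to $\Sigma'/G\times\CC^3$.
It remains to show that $\Sigma'/G$ is rational.

By \ref{plane} and Lemma \ref{two}, a triple consisting of $E$, $L$ and a class is given
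by a point $(a:s)\in\PP^3$. This point is unique up to the group $S_4$ generated by the
permutations and the even sign changes of the $a_\alpha$. So the moduli space of these
triples is birational to $\PP^3/S_4=\PP(1,2,3,4)$. In the same way, $E$, $L$ and an
unordered pair of distinct classes are given by a point $(a:b:s)$ of $\bar{Z}=Z/\CC^*$.
It is unique up to the group $\Gamma$ generated by the exchange $\iota$ of $a$ and $b$ and by
the group $\Gamma_0$ of simultaneous permutations and independent even sign changes of
$a$ and $b$. To give two of the three classes is the same as to give the third one,
and therefore $\bar{Z}/\Gamma$ is rational. The group $\Gamma$ acts faithfully on $\bar{Z}$,
because the $a_\alpha$, $b_\alpha$ are linearly independent functions on $Z$ and only the
identity acts on them as a scalar.

A point of $\bar{Z}$ defines two three dimensional subspaces of $\cS$, the images of
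$D(y)+xT(a)$ and of $D(y)+xT(b)$. The quotients of $\cS$ by these subspaces are the
fibers of vector bundles $\cW'$, $\cW''$ of rank three on $\bar{Z}$. Both are
$\Gamma_0$-linearized, via conjugation by signed permutation matrices, and they are
exchanged by $\iota$. According to Lemma \ref{unique}, a Cayley cubic through $E$ which
induces the first class, taken up to projective isomorphisms which are the identity on the
plane, corresponds to a unique four dimensional subspace of $\cS$ containing the first
subspace. The subspaces which occur form a dense open subset of the fiber of $\PP\cW'$.
The same holds for the second class, and $\PP^4$ is recovered by gluing the two
hyperplanes along the plane. Thus $\Sigma'/G$ is birational to
$$
(\PP\cW'\times_{\bar{Z}}\PP\cW'')/\Gamma.
$$
Let $k=\CC(\bar{Z})^\Gamma$ and $k'=\CC(\bar{Z})^{\Gamma_0}$. The bundle $\cW'$ descends to
a vector space over $k'$, so the generic fiber of this variety over $\bar{Z}/\Gamma$ is the
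Weil restriction of $\PP^2_{k'}$ to $k$. It has an affine four-space over $k$ as an open
subset. Since $k$ is purely transcendental over $\CC$, the theorem follows.
\qed

\section{Four Cayley sections}

\subsection{The quadruples}\label{quad}
In this section we consider cubic threefolds with odd points
$\delta_0,\ldots,\delta_3$ such that
\begin{equation}\label{gram}
\delta_0\cdot\delta_i=0,\qquad \delta_i\cdot\delta_j=1\qquad(1\leq i,j\leq3,\ i\neq j).
\end{equation}
These points are linearly independent, because the only non-zero vector in the span of
$\delta_1,\delta_2,\delta_3$ which is perpendicular to all three is their sum, and this sum is
even. With respect to the basis $\delta_1$, $\delta_2$, $\delta_1+\delta_2+\delta_3$, $\delta_0$, the form
$q$ on their span $U$ is
$$
q(t_1,t_2,t_3,t_4)=t_1t_2+t_3^2.
$$
This space embeds in a sum of three hyperbolic planes, hence in $J(X)_2$. So such
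quadruples exist, and they form an irreducible variety of dimension $34$. We write
$H_i=H_{\delta_i}$.

\subsection{Lemma}\label{indep}
For general $X$, the hyperplanes $H_0,\ldots,H_3$ are linearly independent.

\ts
If not, they are dependent for all quadruples which satisfy (\ref{gram}). Any three of
the hyperplanes meet in a line by Proposition \ref{triples}(1), so these four lines
coincide. The quadruple $\delta_0,\delta_0+\delta_1,\delta_2,\delta_3$ also satisfies (\ref{gram}),
hence
$$
H_{\delta_0+\delta_1}\;\supset\;H_0\cap H_2\cap H_3\;=\;H_0\cap H_1\cap H_2.
$$
This contradicts Proposition \ref{triples}(2) for the points $\delta_1,\delta_2,\delta_0$.
\qed

\vspace{\baselineskip}
The next lemma describes how two pencils with the same determinant can be enlarged
to two nets with the same determinant.

\subsection{Lemma}\label{conic}
Let $P,N,N'\in\cS$ with $P\neq0$, $\det(N-N')\neq0$ and
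$\det(yP+tN)=\det(yP+tN')$ for all $y,t$. Then the matrices $A\in\cS$ such that
$$
\det(yP+xA+tN)=\det(yP+xA+tN')\qquad\mbox{for all }x,y,t
$$
form a quadric cone of rank three, with vertex $\CC P$, in a four dimensional subspace of
$\cS$. If $g\in SL(3)$ and a non-zero vector $v$ satisfy
$$
gPg^t=P,\qquad gNg^t=N',\qquad gv=v,
$$
then $vv^t$ lies on this cone.

\ts
We define a quadratic form $\Phi$ on $\cS\oplus\CC$ by
$$
\det(B+tN)-\det(B+tN')=t\,\Phi(B,t).
$$
With $\Delta=N-N'$ and $B'=B+t(N+N')/2$ we get
$$
\Phi(B,t)={\rm tr}({\rm adj}(B')\Delta)+\mbox{$\frac14$}t^2\det\Delta.
$$
This form is non-degenerate. To check this we may assume that $\Delta$ is the identity
matrix, and then the first term is
$\sum_{\alpha<\beta}(b'_{\alpha\alpha}b'_{\beta\beta}-(b'_{\alpha\beta})^2)$.

The plane $\Lambda$ spanned by $(P,0)$ and $(0,1)$ is isotropic by assumption. The condition
on $A$ is that $(A,0)\in\Lambda^\perp$ and $\Phi(A,0)=0$. As $\Lambda^\perp$ has dimension five and
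contains $(0,1)$, it is equal to $W\oplus\CC$ for a four dimensional $W\subset\cS$. The form
induced on $W/\CC P=\Lambda^\perp/\Lambda$ is non-degenerate, which proves the first statement.
For the second one, note that $g$ maps $yP+xvv^t+tN$ to $yP+xvv^t+tN'$.
\qed

\subsection{Theorem}\label{uniquad}
The moduli space of cubic threefolds with four odd points which satisfy (\ref{gram}) is
unirational.

\ts
We only consider threefolds in the $PGL(5)$-invariant open subset of $\cU$ on which the
conclusions of \ref{495}, \ref{pairs}, \ref{triples} and \ref{indep} hold. Let
$y,x_0,\ldots,x_3$ be coordinates on $V$ and let $\cF$ be the set of cubic forms which define
such a threefold and for which the $H_i:\,x_i=0$ are Cayley sections satisfying (\ref{gram}).
The quadruples of independent hyperplanes form an orbit of $PGL(5)$ of dimension $16$, with
connected stabilizer. Hence $\cF$ is irreducible of dimension $34-16+1=19$, and it dominates
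the moduli space. We show that $\cF$ is unirational.

For $F\in\cF$ we choose a representation
$$
M=yP+x_1A_1+x_2A_2+x_3A_3
$$
of its restriction to $H_0$. As $\delta_0\cdot\delta_i=0$, Proposition \ref{pairs}(3) gives a unique
$N_i\in\cS$ such that
$$
F=\det(M+x_0N_i)\qquad\mbox{on }H_i\qquad(i=1,2,3).
$$
Let $\cF'\subset\cS^7$ be the constructible set of all tuples $(P,N_1,N_2,N_3,A_1,A_2,A_3)$ which
we obtain in this way. Each cubic monomial omits one of $x_0,\ldots,x_3$, so the coefficients
of $F$ are polynomials in the tuple. The fibers of the resulting surjection
$\cF'\rightarrow\cF$ are free orbits of $SL(3)$, by Lemmas \ref{two}(2) and \ref{unique}. So $\cF'$ has
a component of dimension $27$ which dominates $\cF$.

The tuples in $\cF'$ have the following properties, where $\{i,j,k\}=\{1,2,3\}$.
\begin{enumerate}
\item The three binary forms $\det(yP+tN_i)$ are equal and have distinct roots.
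\item The matrices $N_i-N_j$ are invertible.
\item $\det(yP+xA_k+tN_i)=\det(yP+xA_k+tN_j)$.
\end{enumerate}
The forms in (1) are the restriction of $F$ to $H_1\cap H_2\cap H_3$, so Proposition
\ref{triples}(1) applies. Both sides of (3) are the restriction of $F$ to the plane
$H_i\cap H_j$. These two representations are in different classes, since $\delta_i\cdot\delta_j=1$,
and they agree on the line $t=0$, which is transversal to $X$ by Proposition \ref{triples}(1).
By Lemma \ref{two}, one element of $SL(3)$ brings both of them in the normal form of that
lemma, with vectors $a$, $b$ and $\lambda\neq0$. Thus
$$
\det(N_i-N_j)=\det T(a-b)=2\prod(a_\alpha-b_\alpha)\neq0,
$$
which is (2).

Let $\cB\subset\cS^4$ be the variety of all $(P,N_1,N_2,N_3)$ satisfying (1) and (2), and let
$\cY\subset\cS^7$ be defined by (1), (2) and (3). By Lemma \ref{conic}, $\cY$ is a bundle over
$\cB$ whose fibers are products of three quadric cones. They are irreducible and have
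dimension $9$.

Next we describe $\cB$. The pencils in (1) are in the same class by \ref{reps}, so $N_2$ and
$N_3$ are in the orbit of $N_1$ under the stabilizer of $P$ in $SL(3)$. Since the roots are
distinct, $P$ has rank two or three. In both cases its orbit has dimension five and its
stabilizer has dimension three. Therefore the part of $\cB$ where $\det P=0$ has dimension
at most $5+6+3+3=17$, and the part $\cB^\circ$ where $\det P\neq0$ has dimension at most $18$.
The points of $\cB^\circ$ are of the form
$$
P=hh^t,\qquad N_i=hg_iNg_i^th^t,\qquad g_1=1,
$$
with $(h,N,g_2,g_3)$ in the open subset $\cB'$ of $GL(3)\times\cS\times SO(3)\times SO(3)$ defined
by (1) and (2). Thus $\cB^\circ$ is irreducible. The part $\cY^\circ$ of $\cY$ over $\cB^\circ$ is then
irreducible of dimension at most $27$, and its complement in $\cY$ has dimension at most $26$.
It follows that the component of $\cF'$ found above has the same closure as $\cY^\circ$.

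It is now enough to see that the pull-back of $\cY^\circ$ to the rational variety $\cB'$ is
rational. The element $hg_jg_i^{-1}h^{-1}\in SL(3)$ fixes $P$ and maps $N_i$ to $N_j$. It is
conjugate to an element of $SO(3)$, so it has a non-zero fixed vector $v_k$ with coordinates in
$\CC(\cB')$. By Lemma \ref{conic}, $v_kv_k^t$ is a rational point on the cone of the matrices $A_k$.
It has rank one, so it is not on the vertex $\CC P$. A quadric of rank three with a smooth
rational point is rational. Hence the generic fiber is rational over $\CC(\cB')$.
\qed

\section{The moduli spaces of abelian fourfolds}

\subsection{Level structures}
Let $A$ be a principally polarized abelian fourfold and let $A_2\cong\FF_2^8$ be its
group of two-torsion points. A theta characteristic of $A$ is a symmetric theta divisor or,
equivalently, a quadratic form on $A_2$ whose polar form is the Weil pairing. It is even or
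odd according to its Arf invariant. For a subgroup $K\subset Sp(8,\FF_2)$ we put
$$
\cA_4(K)=\cA_4(2)/K.
$$
The stabilizers of an even and of an odd theta characteristic define $\cA_4^+$ and $\cA_4^-$,
which have degree $136$ and $120$ over $\cA_4$.

\subsection{Donagi's map}\label{donagi}
For a curve $C$ with a point $\eta$ of order two in its Jacobian, let $P(C,\eta)$ be the Prym
variety. Mumford \cite{M} gives a natural symplectic isomorphism
$P(C,\eta)_2\cong\eta^\perp/\langle\eta\rangle$.

Let $(C,\mu)$ be a general point of the moduli space $\cR_5$ of genus five curves with a point
of order two. The singular quadrics containing the canonical curve form a plane quintic $Q$,
their rulings define a $\sigma\in J(Q)_2$ and $P(Q,\sigma)\cong J(C)$. One of the two lifts $\nu\in\sigma^\perp$
of $\mu$ has the property that $P(Q,\nu)\cong J(X)$ for a smooth cubic threefold $X$. Let
$\delta\in J(X)_2$ be the class of $\sigma$.

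Donagi (\cite{Don}, Section 5, see also \cite{I}) proved that $\delta$ is even, that $(X,\delta)$ only
depends on the abelian fourfold $A=P(C,\mu)$ and that
$$
\chi:\cA_4--\rightarrow\cR\cC^+,\qquad A\longmapsto(X,\delta)
$$
is birational. Moreover, the general fiber of the Prym map $\cR_5\rightarrow\cA_4$ is birational
to the \'etale double cover of the Fano surface of $X$ defined by $\delta$. In particular, this
fiber is irreducible.

\subsection{Proposition}\label{transfer}
Fix an even point $\delta$. There is an identification of $\delta^\perp/\langle\delta\rangle$ with the symplectic
space $\FF_2^8$ such that, for every subgroup $K\subset Sp(8,\FF_2)$, the variety $\cA_4(K)$ is
birational to $\cC(\tilde{K})$. Here $\tilde{K}$ is the group of elements of $O(q)$ which fix $\delta$ and
induce an element of $K$ on $\delta^\perp/\langle\delta\rangle$.

\ts
With the notation of \ref{donagi}, Mumford's isomorphisms give
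$$
A_2\;\cong\;\mu^\perp/\langle\mu\rangle\;\cong\;\{\sigma,\nu\}^\perp/\langle\sigma,\nu\rangle\;\cong\;
\delta^\perp/\langle\delta\rangle.
$$
The identifications of the two Prym varieties of $Q$ with $J(C)$ and $J(X)$ are unique up to
sign, so the composition is canonical. On an open subset of $\cA_4$, which we identify via
$\chi$ with an open subset of $\cR\cC^+$, we thus have two symplectic local systems, $A_2$ and
$\delta^\perp/\langle\delta\rangle$, which become isomorphic on an open subset of $\cR_5$. As the general fiber
of the Prym map is irreducible, the map between the fundamental groups of these open
subsets is surjective. So the local systems are isomorphic. The varieties $\cA_4(K)$ and
$\cC(\tilde{K})$ are birational to the covers associated to them and to $K$.
\qed

\subsection{Theta characteristics}\label{theta}
For $u\in J(X)_2$ with $u\cdot\delta=1$ we define
$$
q_u(v)=q(v)+u\cdot v\qquad(v\in\delta^\perp).
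$$
As $q_u(v+\delta)=q_u(v)$, this is a quadratic form on $\delta^\perp/\langle\delta\rangle$. One has $q_u=q_{u'}$ iff
$u'\in\{u,u+\delta\}$, so all $256$ theta characteristics are obtained. The form $q_u$ is isomorphic
to the restriction of $q$ to $\{\delta,u\}^\perp$, and the plane spanned by $\delta$ and $u$ has Arf
invariant $q(u)$. Hence $q_u$ is odd iff $u$, and thus also $u+\delta$, is an odd point.

\subsection{Theorem}\label{main}
\begin{enumerate}
\item The moduli space $\cA_4^-$ is rational.
\item The moduli space $\cA_4^+$ is unirational.
\item Every irreducible component of the moduli space of triples $(A,\xi_1,\xi_2)$, where $A$ is a
principally polarized abelian fourfold and each $\xi_i$ is a theta characteristic or a point of
order two, is unirational.
\item The same holds for the moduli space of principally polarized abelian fourfolds with
three points of order two which are not mutually perpendicular.
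\end{enumerate}

\ts
If $K$ is the stabilizer of an odd $q_u$, then $\tilde{K}$ is the stabilizer of the set
$\{u,u+\delta\}$ in $O(q)$, because an element which preserves this set fixes its sum $\delta$. These
two points are odd and have product $1$. So (1) follows from Proposition \ref{transfer} and
Theorem \ref{ratpairs}.

In the other cases we represent a theta characteristic by a vector $u$ as in \ref{theta} and a
point of order two by a vector in $\delta^\perp$. Let $W$ be the span of $\delta$ and these vectors, and let
$K$ be the stabilizer of the given objects. Then $\tilde{K}$ contains all elements of $O(q)$ which are
the identity on $W$. It suffices to show that $W$ embeds isometrically in the space $U$ of
\ref{quad}, on which $q=t_1t_2+t_3^2$. Indeed, by Witt's theorem $W$ then lies in the span of a
quadruple which satisfies (\ref{gram}), and $\cC(\tilde{K})$ is dominated by the unirational variety
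of Theorem \ref{uniquad}.

Assume first that $\dim W\leq3$, which is the case in (2) and (3). Enlarging $W$ if necessary,
we may assume that it has dimension three. The restriction of $q$ to $W$ is not zero, as
$q(\delta)=1$. Up to isomorphism there are four non-zero quadratic forms in three variables over
$\FF_2$:
$$
t_3^2,\qquad t_1t_2,\qquad t_1^2+t_1t_2+t_2^2,\qquad t_1t_2+t_3^2.
$$
They are the restrictions of $q$ to the hyperplanes $t_2=0$, $t_3=0$, $t_3=t_1+t_2$ and $t_4=0$ of
$U$, in this order.

It remains to consider (4) with $\dim W=4$. The pairing on $W$ then has rank two. On its
radical $q$ is a linear function, which is non-zero since the radical contains $\delta$. In suitable
coordinates $q$ is therefore $t_1t_2+t_3^2$ or $t_1t_2+(t_1+t_2+t_3)^2$, and in both cases $W\cong U$.
\qed

\subsection{Remark}
The components in (4) for which the three points are independent have degree
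$255\cdot128\cdot63$ over $\cA_4$. Our parametrization of $\cA_4^+$ is not birational, since an
even theta characteristic corresponds to a plane in $J(X)_2$ which contains no odd points.
We do not know whether $\cA_4^+$ is rational. For the same reason the method does not
decide the rationality of $\cA_4$, or that of the moduli space of cubic threefolds.

\end{document}
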